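\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathsf J}
\newcommand{\W}{\mathsf W}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Matrix pencil completion]{The general matrix pencil completion problem is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matrix pencil, completion problem, Kronecker invariants, Kronecker quiver, tensor restriction, NP-completeness}
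\subjclass{15A22; 15A83; 16G20; 68Q17}

\begin{document}

\begin{abstract}
Deciding from the Kronecker invariants whether a matrix pencil can be completed, by rows and columns, to a prescribed one is shown to be NP-hard over every field and NP-complete over algebraically closed fields. It follows that the restriction problem for complex tensors of format $2\times m\times n$ is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be matrix pencils over a field $k$, that is, matrices of linear forms in two variables $x$ and $y$. We call $A$ a \emph{subpencil} of $B$, and write $A\leq B$, if $B$ is strictly equivalent to a pencil of the form
\[
\begin{pmatrix} A & * \\ * & * \end{pmatrix}.
\]
The general matrix pencil completion problem asks for explicit necessary and sufficient conditions for $A\leq B$ in terms of the Kronecker invariants of $A$ and $B$. It contains the pole assignment problem of Rosenbrock \cite{Ro70} and was posed as a challenge by Loiseau, Mondi\'e, Zaballa and Zagalak \cite{LMZZ98}. It is also the problem of describing the subquotients of a representation of the Kronecker quiver (\cite{Ha05}, \cite{SS17}).

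Many cases have been solved, always by conditions of interlacing and majorization type. S\'a \cite{Sa79} and Thompson \cite{Th79} treated two regular pencils. Cases in which one of the two is regular are found in \cite{Za87}, \cite{Ba89}, \cite{CS91} and \cite{FS99}. Completion by rows alone, or by columns alone, was settled by Dodig and Sto\v{s}i\'c (\cite{Do10}, \cite{DS10}). For completion by both, the most general result known to us is their solution of the minimal case \cite{DS19}. What remains is to eliminate the intermediate pencil, obtained after adding the rows but before adding the columns. We show that this cannot be done efficiently unless $\mathrm P=\mathrm{NP}$.

\begin{thm}
\label{main}
\begin{enumerate}
\item For every field $k$, it is NP-hard to decide whether $A\leq B$. This holds even if $A$ and $B$ are given as matrices in Kronecker canonical form, with entries in $\{0,x,y\}$ and with one eigenvalue each.

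\item The problem is NP-complete if $k$ is algebraically closed and the pencils are given by their Kronecker invariants, written in unary. It is also NP-complete if $k$ is finite and the pencils are given as matrices.

\item It is NP-hard to decide whether an integral tensor of format $2\times m\times n$ is a restriction over $\mathbb C$ of an integral tensor of format $2\times m'\times n'$.
\end{enumerate}
\end{thm}

Theorem \ref{main} is unconditional. Under the usual hypotheses of complexity theory, it answers the completion problem in the negative. If $\mathrm P\neq\mathrm{NP}$, no criterion for $A\leq B$ can be evaluated in time polynomial in the size of $B$. If $\mathrm{NP}\neq\mathrm{coNP}$, the relation cannot even be described by an exponentially long list of inequalities whose members can be recognized and tested in polynomial time, because a violated member would certify that $A\not\leq B$.

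The restriction problem for arbitrary $3$-tensors is NP-hard because tensor rank is \cite{Has90}. That argument is not available when one factor has dimension two, since the rank is then given by a formula in the Kronecker invariants \cite{JJ79}. Orbit closures of pencils are also described by explicit inequalities \cite{Po86}. In quantum information, restriction is known as SLOCC convertibility. Chitambar, Miller and Shi \cite{CMS10} showed that SLOCC \emph{equivalence} in $\mathbb C^2\otimes\mathbb C^m\otimes\mathbb C^n$ is decidable in polynomial time; by item (3), convertibility is NP-hard.

The proof regards a pencil as a map of vector bundles on the projective line. The inequalities of Section \ref{inequality} are sheaf-theoretic forms of Rosenbrock's inequalities and of the generalized majorization of \cite{DS10}; we prove them in the form that we need. The new part is the construction in Section \ref{reduction}. There the column and row minimal indices of the intermediate pencil are encoded by two nondecreasing functions, which may be thought of as the amounts spent from two accounts. The Jordan blocks of $B$ force each of a list of bills to be paid from one of the accounts. The Jordan blocks of $A$ bound the combined spending, with the two accounts read at different times. This delay is enough to encode an exact cover problem.

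Our construction uses the eigenvalues of both pencils and an unbounded number of added rows and columns. We do not know the complexity when one of the pencils has no eigenvalues, or when the number of added rows is bounded.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminary, I}

This section translates pencils and their completions into coherent sheaves on $\PP=\operatorname{Proj}k[x,y]$. Throughout, $\N=\{0,1,2,\dots\}$ and $t_+=\max(t,0)$.

\subsection{Kronecker invariants}
\label{invariants}
Two pencils $M$ and $M'$ are \emph{(strictly) equivalent} if $M'=R_1MR_2$ for invertible constant matrices $R_1$, $R_2$. Thus $A\leq B$ if and only if $A=R_1BR_2$, where $R_1$ has full row rank and $R_2$ has full column rank.

A pencil $M$ with $\row(M)$ rows and $\col(M)$ columns is a morphism
\[
M:\OO(-1)^{\col(M)}\to\OO^{\row(M)}.
\]
Let $K(M)$ be its kernel and $C(M)$ its cokernel. Let $T(M)$ be the torsion subsheaf of $C(M)$, and $F(M)=C(M)/T(M)$. Then $C(M)\simeq F(M)\oplus T(M)$, and
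\begin{equation}
\label{KF}
K(M)\simeq\bigoplus_i\OO(-1-\alpha_i),\qquad F(M)\simeq\bigoplus_i\OO(\beta_i),\qquad \alpha_i,\beta_i\in\N.
\end{equation}
The $\alpha_i$ and the $\beta_i$ are the column and row minimal indices of $M$. The sheaf $T(M)$ records the elementary divisors, and its support is the set of eigenvalues. Kronecker's theorem says that $M\mapsto(K(M),F(M),T(M))$ is a bijection from the equivalence classes of pencils to the isomorphism classes of triples consisting of two bundles as in (\ref{KF}) and a torsion sheaf. By comparing degrees and ranks,
\begin{equation}
\label{size}
\begin{split}
\col(M)&=-\deg K(M)+\deg F(M)+\deg T(M),\\
\row(M)&=\col(M)-\rk K(M)+\rk F(M).
\end{split}
\end{equation}

For a rational point $o$ and a sequence $\lambda$ of positive integers, we put $T_o(\lambda)=\bigoplus_i\OO_{\lambda_io}$. It corresponds to Jordan blocks of sizes $\lambda_i$ with eigenvalue $o$.

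\begin{Def}
Let $\epsilon\in\{0,1\}$ and $e\in\N$. An \emph{$(\epsilon,e)$-sequence} from a pencil $L$ to a pencil $M$ is an exact sequence
\begin{equation}
\label{sequence}
0\to K(L)\to K(M)\to\OO(-\epsilon)^e\to C(L)\to C(M)\to 0.
\end{equation}
\end{Def}

\begin{prop}
\label{translation}
\begin{enumerate}
\item[(a)] A $(1,e)$-sequence from $L$ to $M$ exists if and only if $M$ is equivalent to a pencil obtained by appending $e$ columns to $L$.
\item[(b)] A $(0,e)$-sequence from $L$ to $M$ exists if and only if $M$ is equivalent to $RL$, for a constant matrix $R$ of full row rank whose kernel has dimension $e$.
\end{enumerate}
\end{prop}

\begin{proof}
If $M=(L\ X)$, then $L$ is the composition of $M$ with a split injection whose cokernel is $\OO(-1)^e$. If $M=RL$, then $M$ is the composition of $L$ with a split surjection whose kernel is $\OO^e$. In both cases (\ref{sequence}) is the kernel--cokernel sequence of the composition.

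Conversely, suppose that (\ref{sequence}) is given. Put $E=\OO(-\epsilon)^e$ and let $G$ be the kernel of $E\to C(L)$. Since $\Ext^2$ vanishes on $\PP$, the class of $K(M)$ in $\Ext^1(G,K(L))$ lifts to $\Ext^1(E,K(L))$. For the same reason $L$, viewed as a complex in degrees $-1$ and $0$, is isomorphic to $K(L)[1]\oplus C(L)$ in the derived category. The lifted class and the map $E\to C(L)$ define a morphism $E\to L$, whose cone has cohomology sheaves $K(M)$ and $C(M)$. As $\Ext^1(E,\OO(-1))=0$, this morphism comes from a map of sheaves $X:E\to\OO^{\row(L)}$. Hence
\[
(L\ X):\OO(-1)^{\col(L)}\oplus E\to\OO^{\row(L)}
\]
has kernel $K(M)$ and cokernel $C(M)$. If $\epsilon=1$, it is a pencil, and it is equivalent to $M$ by Kronecker's theorem. If $\epsilon=0$, then $X$ is a constant matrix, and it is injective because $H^0(K(M))=0$. Let $R$ be the projection onto its cokernel. Then $RL$ has the same kernel and cokernel as $(L\ X)$, so it is equivalent to $M$.
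\end{proof}

\begin{cor}
\label{two-sequences}
Suppose that $B$ has $a$ more columns and $b$ more rows than $A$. Then $A\leq B$ if and only if some pencil $L$ admits a $(1,a)$-sequence to $B$ and a $(0,b)$-sequence to $A$.
\end{cor}

\section{Preliminary, II}

Here we set up the combinatorial problem that will be encoded in pencils. All integers in the input are written in unary. Related problems on weighted intervals are known to be strongly NP-hard; see \cite{CWMX12} and \cite{BSW14}. We need both ends of the intervals to move monotonically, and give a direct proof.

\subsection{Window sums}
An instance of \textsc{Windows} consists of positive integers $w_1,\dots,w_N$, integers $d_1,\dots,d_l$, and intervals
\[
I_t=\{i\mid \kappa'_t<i\leq\kappa_t\},\qquad 0\leq\kappa'_t\leq\kappa_t\leq N,\qquad 1\leq t\leq l,
\]
such that $\kappa_t$ and $\kappa'_t$ are nondecreasing in $t$. The question is whether some $\xi\in\{0,1\}^N$ satisfies $\sum_{i\in I_t}w_i\xi_i=d_t$ for all $t$.

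\begin{lem}
\label{windows}
\textsc{Windows} is NP-hard.
\end{lem}

\begin{proof}
Let $\mathcal S$ be a family of $3$-element subsets of $\{1,\dots,m\}$. It is NP-complete to decide whether some subfamily is a partition of $\{1,\dots,m\}$ (\cite[SP2]{GJ79}).

To each $S\in\mathcal S$ we attach four \emph{wires}: a wire $(S,a)$ of weight $m+a$ for each $a\in S$, and a wire $(S,*)$ of weight $w_S=\sum_{a\in S}(m+a)$. The second entry is the \emph{label} of the wire. Since $w_S>2m$, wires with different labels have different weights.

List the wires so that the four wires of each $S$ are consecutive. Sort this list by label, in the order $1,\dots,m,*$, by repeatedly exchanging two adjacent wires with different labels. This gives lists $\pi_0,\dots,\pi_h$ with $h\leq(4|\mathcal S|)^2$. Concatenate these lists, and let $w_1,\dots,w_N$ be the resulting sequence of weights. The \emph{value} of a set $I$ of positions is $\sum_{i\in I}w_i\xi_i$. We impose the following equations.
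\begin{enumerate}
\item[(i)] In $\pi_0$, the four wires of each $S$ have value $w_S$.
\item[(ii)] For $1\leq j\leq h$, cut $\pi_{j-1}$ and $\pi_j$ into blocks, namely the exchanged pair and the remaining single wires. Corresponding blocks have equal values.
\item[(iii)] In $\pi_h$, the wires with label $a$ have value $m+a$, for $1\leq a\leq m$.
\end{enumerate}
Equations (i) say that, for each $S$, we select either $(S,*)$ alone or exactly the other three wires. If $w\neq w'$ are positive, then $0,w,w',w+w'$ are distinct. So (ii) says that the same wires are selected in every list. Equations (iii) say that exactly one wire with label $a$ is selected. The system is therefore solvable if and only if $\mathcal S$ contains a partition.

Start with the empty interval, and move its right end across the blocks in (i), one at a time. Next move both ends across the pairs of corresponding blocks in (ii), one pair at a time. Finally move the left end across the blocks in (iii). Each equation prescribes the change in the value of the interval during one move. Thus the system is equivalent to prescribing the values of all these intervals.
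\end{proof}

\subsection{Two accounts}
\label{accounts}
An instance of \textsc{Accounts} consists of $p_i,q_i\in\N$ for $1\leq i\leq N$, of $c_t\in\N$ for $1\leq t\leq r$, and of two sequences of integers
\[
0=\kappa_0\leq\kappa_1\leq\dots\leq\kappa_r=N,\qquad 0=\kappa'_0\leq\kappa'_1\leq\dots\leq\kappa'_r=N.
\]
A \emph{solution} is a subset $S\subseteq\{1,\dots,N\}$ such that
\begin{equation}
\label{payment}
\sum_{i\in S,\ i\leq\kappa_t}p_i+\sum_{i\notin S,\ i\leq\kappa'_t}q_i\leq c_t,\qquad\forall\, 1\leq t\leq r.
\end{equation}

\begin{prop}
\label{accounts-hard}
It is NP-hard to decide whether an instance of \textsc{Accounts} has a solution. This remains true under the assumption
\begin{equation}
\label{normal}
r=2N\geq 2,\qquad c_t\leq c_r\quad\forall\, t.
\end{equation}
\end{prop}

\begin{proof}
Take an instance of \textsc{Windows}. We may assume that $0\leq d_t\leq\sum_{i\in I_t}w_i$, as there is no solution otherwise. Put $r=l+1$, $\kappa_r=\kappa'_r=N$, and
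\[
\iota_i=w_i\cdot\#\{t\mid i\in I_t\},\qquad H=1+\sum_i\iota_i,\qquad p_i=Hw_i,\qquad q_i=Hw_i+\iota_i,
\]
\[
c_t=H\Big(\sum_{i\leq\kappa_t}w_i-d_t\Big)+H-1\quad(t\leq l),\qquad c_r=H\sum_iw_i+\sum_td_t.
\]
Let $\xi$ be the characteristic function of the complement of $S$. For $t\leq l$, the left-hand side of (\ref{payment}) is
\[
H\Big(\sum_{i\leq\kappa_t}w_i-\sum_{i\in I_t}w_i\xi_i\Big)+\sum_{i\leq\kappa'_t}\iota_i\xi_i,
\]
and the last sum lies between $0$ and $H-1$. So (\ref{payment}) is equivalent to $\sum_{i\in I_t}w_i\xi_i\geq d_t$. For $t=r$, it reads $\sum_t\sum_{i\in I_t}w_i\xi_i\leq\sum_td_t$. Together these say that $\xi$ solves the given instance, and Lemma \ref{windows} applies.

The left-hand side of (\ref{payment}) is nondecreasing in $t$, so we may replace $c_t$ by $\min(c_t,c_r)$. To arrange $r=2N$, append indices $i$ with $p_i=q_i=0$ and repeat the last inequality as often as necessary.
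\end{proof}

\section{Inequalities}
\label{inequality}

\subsection{Counting function}
For a function $D$ on $\Z$, we write $\Delta D(n)=D(n+1)-D(n)$. The \emph{counting function} of a vector bundle $V\simeq\bigoplus_i\OO(-v_i)$ is
\[
h_V(n)=\dim H^0(V(n-1))=\sum_i(n-v_i)_+.
\]
We have $\Delta h_V(n)=\#\{i\mid v_i\leq n\}$. Hence the multiplicity of $\OO(-n)$ in $V$ is $\Delta h_V(n)-\Delta h_V(n-1)$, and $h_V(n)=n\rk V+\deg V$ for large $n$.

\begin{lem}
\label{tangent}
Let $0\to U\to V\to G\to0$ be an exact sequence of vector bundles, and $D=h_V-h_U$. Then $D\geq0$, $\Delta D\geq0$, and
\[
D(n)-(n-m)\Delta D(n)\leq h_G(m),\qquad\forall\, m\leq n.
\]
\end{lem}

\begin{proof}
Clearly $D\geq0$. Let $V_n\subseteq V$ be the sum of the summands $\OO(-v)$ with $v\leq n$, and define $U_n$ in the same way. Then $U_n\subseteq V_n$, since $\Hom(\OO(-u),\OO(-v))=0$ for $u<v$. So the image $\bar G$ of $V_n$ in $G$ satisfies
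\[
0\leq\rk\bar G\leq\rk V_n-\rk U_n=\Delta D(n).
\]
Moreover $h_V(n)=h_{V_n}(n)\leq h_U(n)+h_{\bar G}(n)$. Therefore
\[
D(n)\leq h_{\bar G}(n)\leq h_{\bar G}(m)+(n-m)\rk\bar G\leq h_G(m)+(n-m)\Delta D(n).\qedhere
\]
\end{proof}

By a subbundle we mean a subsheaf with locally free quotient.

\begin{lem}
\label{corank-one}
Let $U$ and $V$ be vector bundles with $\rk V=\rk U+1$, and $d=h_V-h_U$. Then $U$ is isomorphic to a subbundle of $V$ if and only if
\begin{equation}
\label{strict}
d\geq0,\qquad\text{and}\qquad d(n)>0\ \Longrightarrow\ d(n+1)>d(n).
\end{equation}
In that case the quotient is $\OO(-v)$, where $d(n)=n-v$ for large $n$.
\end{lem}

\begin{proof}
Suppose that $U$ is a subbundle. By Lemma \ref{tangent}, $\Delta d\geq 0$; and if $\Delta d(n)=0$, then $d(n)\leq h_{V/U}(m)=0$ for $m\ll0$. This gives (\ref{strict}).

Conversely, (\ref{strict}) implies that there is an integer $\nu$ with $\Delta d(n)=0$ for $n<\nu$ and $\Delta d(n)\geq1$ for $n\geq\nu$. The summands $\OO(-v)$ with $v<\nu$ are then the same in $U$ and $V$, and we may discard them. Write $U=\bigoplus_{i=1}^e\OO(-u_i)$ and $V=\bigoplus_{i=0}^e\OO(-v_i)$, with nondecreasing $u_i$ and $v_i$. From $\Delta d(u_i)\geq1$ we get $v_i\leq u_i$. Map $\OO(-u_i)$ to $\OO(-v_{i-1})\oplus\OO(-v_i)$ by $(x^{u_i-v_{i-1}},y^{u_i-v_i})$. One maximal minor of the resulting bidiagonal matrix is a power of $x$, and another is a power of $y$. So it is injective on every fiber. The last assertion follows by comparing degrees.
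\end{proof}

\subsection{Torsion}
\label{torsion-setup}
Fix a rational point $o$, defined by a linear form $z$. For a torsion sheaf $T$ and $m\in\N$, let $\tau_T(m)$ be the dimension of the kernel of $z^m$ on the stalk $T_o$; it is also the dimension of the cokernel. For $T=T_o(\lambda)$, it equals $\sum_i\min(\lambda_i,m)$. We abbreviate $\tau_{T(M)}$ to $\tau_M$.

An $(\epsilon,e)$-sequence from $L$ to $M$ induces a surjection $F(L)\to F(M)$. We thus have exact sequences of vector bundles
\begin{equation}
\label{GG}
0\to K(L)\to K(M)\to G_M\to0,\qquad 0\to F(M)^\vee\to F(L)^\vee\to G'_M\to0,
\end{equation}
which define $G_M$ and $G'_M$. Note that $\rk G_M+\rk G'_M=e$.

\begin{prop}
\label{torsion}
For all $m\in\N$, we have
\begin{align*}
h_{G_M}(m+\epsilon)&\leq m\rk G_M+\tau_M(m)-\tau_L(m),\\
h_{G'_M}(m-\epsilon)&\leq m\rk G'_M+\tau_L(m)-\tau_M(m).
\end{align*}
\end{prop}

\begin{proof}
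We first observe that, if $G\subseteq\tilde G\subseteq\OO(-\delta)^e$ and $\tilde G/G$ is torsion, then
\begin{equation}
\label{jets}
h_G(m+\delta)\leq m\rk G-\tau_{\tilde G/G}(m).
\end{equation}
Indeed, $H^0(\tilde G(\delta-1))=0$, so $H^0(\tilde G(m+\delta-1))$ injects into $\tilde G\otimes\OO_{mo}$, which has dimension $m\rk G$. The sections of $G(m+\delta-1)$ land in the kernel of the surjection onto $(\tilde G/G)\otimes\OO_{mo}$.

Put $E=\OO(-\epsilon)^e$. The bundle $G_M$ is the kernel of $E\to C(L)$. Let $\tilde G$ be the kernel of $E\to F(L)$. The sequence
\[
0\to\tilde G/G_M\to T(L)\to T(M)
\]
is exact, so $\tau_{\tilde G/G_M}\geq\tau_L-\tau_M$. Now (\ref{jets}), with $\delta=\epsilon$, gives the first inequality.

Let $I$ be the image of $E$ in $F(L)$, and $\bar I$ its saturation. Then $F(M)=F(L)/\bar I$, and the sequence
\[
T(L)\to T(M)\to\bar I/I\to0
\]
is exact. So $\tau_{\bar I/I}\geq\tau_M-\tau_L$. We have $G'_M=\bar I^\vee\subseteq I^\vee\subseteq\OO(\epsilon)^e$ and $I^\vee/\bar I^\vee\simeq\bar I/I$. The second inequality follows from (\ref{jets}) with $\delta=-\epsilon$.
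\end{proof}

\section{Pencils $A$ and $B$}
\label{reduction}

In this section we fix an instance of \textsc{Accounts} satisfying (\ref{normal}). We construct pencils $A$ and $B$ such that $A\leq B$ if and only if the instance has a solution.

\subsection{Jordan blocks}
Put
\[
c=c_r,\qquad\mu=c+1,\qquad X_j=3\mu j(j+1)\quad(0\leq j\leq r),\qquad n_0=3X_r.
\]
Since $r\geq2$, we have
\begin{equation}
\label{large}
n_0\geq X_r+6\mu r+18\mu.
\end{equation}
Let $\gamma^1_0=\gamma^2_0=0$ and, for $1\leq j\leq r$,
\[
\gamma^1_j=\begin{cases}-1&\text{if $j$ is odd},\\ c&\text{if $j$ is even},\end{cases}\qquad\qquad\gamma^2_j=c_j.
\]
For $s=1,2$, define a sequence $\lambda^s$ of length $2r$ by
\[
\lambda^s_{2j-1}=6\mu j-2\mu,\qquad\lambda^s_{2j}=6\mu j+2\mu-\gamma^s_j+\gamma^s_{j-1}.
\]
As $|\gamma^s_j-\gamma^s_{j-1}|\leq\mu$, it is positive and increasing, and its terms are less than $n_0$. Moreover,
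\begin{equation}
\label{partial-sums}
\lambda^s_1+\dots+\lambda^s_{2j}=2X_j-\gamma^s_j.
\end{equation}

\subsection{Minimal indices}
Consider the following two words in the letters $\J_1$, $\J_2$ and $\W$, the products being taken in increasing order:
\begin{align*}
\omega&=\W^{n_0}\prod_{t=1}^r\Big(\J_2\prod_{\kappa_{t-1}<i\leq\kappa_t}\big(\J_1\W^{p_i}\J_1\big)\ \W^{\mu}\Big),\\
\omega'&=\W^{n_0}\prod_{t=1}^r\Big(\J_2\prod_{\kappa'_{t-1}<i\leq\kappa'_t}\big(\J_1\W^{q_i}\J_1\big)\ \W^{\mu}\Big).
\end{align*}
Each word contains $r$ letters $\J_1$ and $r$ letters $\J_2$. We call the factor $\W^{p_i}$ (resp.\ $\W^{q_i}$) the $i$-th \emph{bill} of $\omega$ (resp.\ $\omega'$). The last factor $\W^\mu$ in the $t$-th bracket is the $t$-th \emph{pause}. Let $n_1$ be the larger of the lengths of the two words. We continue both words by infinitely many letters $\W$, and number the positions by $n=0,1,2,\dots$.

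For $n\in\Z$, let $j_s(n)$ (resp.\ $j'_s(n)$) be the number of letters $\J_s$ of $\omega$ (resp.\ $\omega'$) in positions less than $n$. Set
\[
\epsilon_1=0,\qquad\epsilon_2=1,\qquad\epsilon'_1=-1,\qquad\epsilon'_2=0,
\]
\[
\Phi_s(n)=j_s(n)(n-\epsilon_s)-X_{j_s(n)},\qquad\Phi'_s(n)=j'_s(n)(n-\epsilon'_s)-X_{j'_s(n)}.
\]
With $j=j_s(n)$, we have
\begin{equation}
\label{slope}
\Delta\Phi_s(n)=\begin{cases}j&\text{if }\omega_n\neq\J_s,\\ j+(n+1-\epsilon_s)-6\mu(j+1)\ \geq\ j+1&\text{if }\omega_n=\J_s,\end{cases}
\end{equation}
by (\ref{large}). The same holds with primes.

We call a function $\Z\to\Z$ \emph{admissible} if it vanishes for $n\leq n_0$, is affine for $n\geq n_1$, and has all its increments between $0$ and $3n_1$. The increments of $\Phi_s$ and $\Phi'_s$ are at most $r+n_1<3n_1$, so these functions are admissible. Let
\[
V=\bigoplus_{v=n_0}^{n_1}\OO(-v)^{6n_1}.
\]
By taking second differences, we see that
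\begin{equation}
\label{padding}
\text{$h_V+\phi-\psi$ is a counting function whenever $\phi$ and $\psi$ are admissible.}
\end{equation}
All summands $\OO(-v)$ of the corresponding bundle satisfy $n_0\leq v\leq n_1$.

\begin{Def}
\label{AB}
Let $o_1$ and $o_2$ be the points $x=0$ and $y=0$. We define $A$ and $B$ to be the pencils in Kronecker canonical form such that
\begin{align*}
h_{K(A)}&=h_V+\Phi_1,& h_{F(A)^\vee}&=h_V-\Phi'_2,& T(A)&=T_{o_2}(\lambda^2),\\
h_{K(B)}&=h_V+\Phi_2,& h_{F(B)^\vee}&=h_V-\Phi'_1,& T(B)&=T_{o_1}(\lambda^1).
\end{align*}
\end{Def}

These pencils have entries in $\{0,x,y\}$, and $O(n_1^3)$ rows and columns. They can be written down in time polynomial in the size of the instance. From the counting functions at large $n$, we obtain
\begin{gather*}
\rk K(A)=\rk K(B),\qquad\rk F(A)=\rk F(B),\\
\deg K(A)-\deg K(B)=r=\deg F(B)-\deg F(A).
\end{gather*}
Both torsion sheaves have degree $2X_r-c$, by (\ref{partial-sums}). Hence (\ref{size}) gives
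\begin{equation}
\label{difference}
\col(B)-\col(A)=\row(B)-\row(A)=2r.
\end{equation}

\begin{prop}
\label{necessary}
If $A\leq B$, then the instance has a solution. More generally, this is so if $A\oplus\Theta\leq B\oplus\Theta$ for a regular pencil $\Theta$ with no eigenvalue at $o_1$ or $o_2$.
\end{prop}

\begin{proof}
Adding $\Theta$ changes neither the bundles $K$ and $F$, nor the torsion at $o_1$ and $o_2$, nor (\ref{difference}). Nothing else about $A$ and $B$ will be used, so we omit $\Theta$ from the notation.

By Corollary \ref{two-sequences}, some pencil $L$ has a $(0,2r)$-sequence to $A$ and a $(1,2r)$-sequence to $B$. Put
\[
P=h_V-h_{K(L)},\qquad P'=h_{F(L)^\vee}-h_V,\qquad D_s=\Phi_s+P,\qquad D'_s=\Phi'_s+P'.
\]
Then
\begin{equation}
\label{four}
\begin{aligned}
D_1&=h_{K(A)}-h_{K(L)},&\qquad D'_1&=h_{F(L)^\vee}-h_{F(B)^\vee},\\
D_2&=h_{K(B)}-h_{K(L)},& D'_2&=h_{F(L)^\vee}-h_{F(A)^\vee}.
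\end{aligned}
\end{equation}
The corresponding quotients in (\ref{GG}) are
\[
G_1=G_A,\qquad G'_1=G'_B,\qquad G_2=G_B,\qquad G'_2=G'_A.
\]
Since $\rk G_A=\rk G_B$, we have
\begin{equation}
\label{ranks}
\rk G_s+\rk G'_s=2r,\qquad s=1,2.
\end{equation}
Define
\[
Y_s(n)=(n-\epsilon_s)\Delta D_s(n)-D_s(n),\qquad Y'_s(n)=(n-\epsilon'_s)\Delta D'_s(n)-D'_s(n).
\]
For $0\leq m<n$, Lemma \ref{tangent} says that
\begin{equation}
\label{Y}
m\Delta D_s(n)-Y_s(n)\leq h_{G_s}(m+\epsilon_s),\qquad m\Delta D'_s(n)-Y'_s(n)\leq h_{G'_s}(m+\epsilon'_s).
\end{equation}
By Proposition \ref{torsion}, both right-hand sides vanish when $m=0$. So $Y_s(n)\geq0$ and $Y'_s(n)\geq0$ for $n\geq1$. For general $m$, we apply Proposition \ref{torsion} at the point $o_s$ and add the bounds for $G_s$ and $G'_s$. The terms $\tau_L$ cancel, and we get
\begin{equation}
\label{budget}
h_{G_s}(m+\epsilon_s)+h_{G'_s}(m+\epsilon'_s)\leq 2rm-\sum_{i=1}^{2r}\min(\lambda^s_i,m)=\sum_{i=1}^{2r}(m-\lambda^s_i)_+.
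\end{equation}

\medskip
\noindent\textbf{Claim 1.} \emph{For $n\geq2$, the functions $P$ and $P'$ are nonnegative and nondecreasing. They are eventually constant.}
\medskip

We have $P(2)=D_1(2)\geq0$. Suppose that $n\geq2$ and $P(n)\geq0$. Choose $s$ with $\omega_n\neq\J_s$, and put $j=j_s(n)$. By (\ref{slope}),
\begin{equation}
\label{YP}
Y_s(n)=X_j-P(n)+(n-\epsilon_s)\Delta P(n).
\end{equation}
Here $X_j<n-\epsilon_s$. This is clear if $j=0$, and otherwise $n>n_0$. As $Y_s(n)\geq0$, the integer $\Delta P(n)$ is nonnegative. The first assertion follows by induction for $P$, and in the same way for $P'$. For large $n$, (\ref{ranks}) gives
\[
2r=\Delta D_1(n)+\Delta D'_1(n)=2r+\Delta P(n)+\Delta P'(n),
\]
so both increments vanish. This proves Claim 1.

We call a position $n$ of $\omega$ \emph{$(s,j)$-quiet} if $j_s(n)=j$, $\omega_n\neq\J_s$ and $\Delta P(n)=0$. The same term is used for $\omega'$, with primes.

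\medskip
\noindent\textbf{Claim 2.} \emph{Let $j\geq1$. If $n$ and $n'$ are $(s,j)$-quiet positions of $\omega$ and $\omega'$, then $P(n)+P'(n')\leq\gamma^s_j$.}
\medskip

Indeed, $\Delta D_s(n)=\Delta D'_s(n')=j$. By (\ref{YP}), $Y_s(n)=X_j-P(n)$, and likewise $Y'_s(n')=X_j-P'(n')$. Take $m=\lambda^s_{2j}$, which is less than $n$ and $n'$. Then (\ref{Y}), (\ref{budget}) and (\ref{partial-sums}) give
\[
2jm-2X_j+P(n)+P'(n')\leq 2jm-(2X_j-\gamma^s_j),
\]
which is Claim 2.

Let $S$ be the set of all $i$ such that $\Delta P(n)\geq1$ at every position of the $i$-th bill of $\omega$. If $i\notin S$, this bill contains a $(1,2i-1)$-quiet position. Since $\gamma^1_{2i-1}=-1$, the two claims show that $\omega'$ has no such position. Hence $\Delta P'(n)\geq1$ throughout the $i$-th bill of $\omega'$.

All large positions are $(2,r)$-quiet in both words, so $P(\infty)+P'(\infty)\leq c$. A pause has $c+1$ positions. Therefore the $t$-th pauses of $\omega$ and $\omega'$ contain $(2,t)$-quiet positions $n$ and $n'$. The bills with $i\leq\kappa_t$ precede $n$ in $\omega$, and those with $i\leq\kappa'_t$ precede $n'$ in $\omega'$. Thus
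\[
\sum_{i\in S,\ i\leq\kappa_t}p_i+\sum_{i\notin S,\ i\leq\kappa'_t}q_i\leq P(n)+P'(n')\leq\gamma^2_t=c_t,
\]
and $S$ is a solution.
\end{proof}

\begin{prop}
\label{sufficient}
If the instance has a solution, then $A\leq B$.
\end{prop}

\begin{proof}
Let $S$ be a solution. We define admissible functions $P$ and $P'$ with increments $0$ and $1$. The function $P'$ increases exactly at the positions of the bills $i\notin S$ of $\omega'$. The function $P$ increases at the positions of the bills $i\in S$ of $\omega$, and at as many positions of the last pause as are needed to make
\[
P(\infty)+P'(\infty)=c.
\]
This is possible by (\ref{payment}) for $t=r$. Define $D_s=\Phi_s+P$, $D'_s=\Phi'_s+P'$ and quiet positions as in the previous proof. These four functions are admissible.

Put $u^s_0=u'^s_0=0$ and, for $1\leq j\leq r$,
\[
u^1_j=\begin{cases}-c-1&\text{if }j=2i-1,\ i\in S,\\ c&\text{if }j=2i-1,\ i\notin S,\\ P(\infty)&\text{if $j$ is even},\end{cases}
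\qquad
u^2_j=\begin{cases}\sum_{i\in S,\ i\leq\kappa_j}p_i&\text{if }j<r,\\ P(\infty)&\text{if }j=r,\end{cases}
\]
and $u'^s_j=\gamma^s_j-u^s_j$. All these numbers have absolute value at most $\mu$. We have $u^s_r=P(\infty)$ and $u'^s_r=P'(\infty)$. Furthermore,
\begin{equation}
\label{quiet}
\begin{split}
P(n)&\leq u^s_j\quad\text{at every $(s,j)$-quiet position of $\omega$},\\
P'(n)&\leq u'^s_j\quad\text{at every $(s,j)$-quiet position of $\omega'$}.
\end{split}
\end{equation}
This is clear if $j=0$, if $j=r$, or if $s=1$ and $j$ is even. For $s=2$ and $0<j<r$, it follows from (\ref{payment}). For $s=1$ and $j=2i-1$, the word that receives the bound $-c-1$ has no $(1,j)$-quiet position, and the other word receives the bound $c$.

For $1\leq j\leq r$, set
\[
g^s_j=6\mu j-u^s_j+u^s_{j-1},\qquad f^s_j=6\mu j-u'^s_j+u'^s_{j-1}.
\]
They differ from $6\mu j$ by at most $2\mu$. So they are positive and increasing in $j$, and
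\begin{equation}
\label{gf}
\lambda^s_{2j-1}\leq\min(g^s_j,f^s_j),\qquad g^s_j+f^s_j=\lambda^s_{2j-1}+\lambda^s_{2j}.
\end{equation}
By (\ref{padding}), there is a pencil $L$ with
\[
h_{K(L)}=h_V-P,\qquad h_{F(L)^\vee}=h_V+P',\qquad T(L)=T_{o_1}(g^1)\oplus T_{o_2}(g^2).
\]
It satisfies (\ref{four}).

\medskip
\noindent\textbf{Claim.} \emph{There are exact sequences}
\begin{gather}
0\to K(L)\to K(A)\to\textstyle\bigoplus_j\OO(-g^1_j)\to0,\label{s1}\\
0\to K(L)\to K(B)\to\textstyle\bigoplus_j\OO(-1-g^2_j)\to0,\label{s2}\\
0\to F(B)^\vee\to F(L)^\vee\to\textstyle\bigoplus_j\OO(1-f^1_j)\to0,\label{s3}\\
0\to F(A)^\vee\to F(L)^\vee\to\textstyle\bigoplus_j\OO(-f^2_j)\to0.\label{s4}
\end{gather}

We first treat (\ref{s1}) and (\ref{s2}). Fix $s$ and drop it from the notation. For $0\leq i\leq r$, let
\[
E_i(n)=\sum_{j\leq i}(n-\epsilon-g_j)=i(n-\epsilon)-X_i+u_i.
\]
Suppose that $n\geq n_0$. By (\ref{large}), we have $0=E_0(n)<E_1(n)<\dots<E_r(n)$. With $j=j_s(n)$,
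\[
D(n)-E_i(n)=(j-i)(n-\epsilon)-X_j+X_i+P(n)-u_i.
\]
For $i>j$, this is at most $-(n-1)+X_r+2\mu<0$. For $i=j$, it is $P(n)-u_j$. In particular $D(n)\leq E_r(n)$, with equality for $n\geq n_1$. By (\ref{slope}), we have $\Delta D(n)\geq j$, with equality only if $n$ is $(s,j)$-quiet. Combining these facts with (\ref{quiet}), we obtain
\begin{equation}
\label{escape}
D(n)>E_i(n)\ \Longrightarrow\ \Delta D(n)\geq i+1.
\end{equation}

Let $D^{(i)}(n)$ be $\min(D(n),E_i(n))$ for $n\geq n_0$, and $0$ for $n<n_0$. These functions are admissible, with $D^{(0)}=0$ and $D^{(r)}=D$. By (\ref{padding}), there are bundles $U_i$ with $h_{U_i}=h_V-P+D^{(i)}$. Here $U_0=K(L)$, and $U_r$ is $K(A)$ or $K(B)$ according as $s=1$ or $2$. For $n\geq n_0$,
\[
h_{U_i}(n)-h_{U_{i-1}}(n)=\min\big((D(n)-E_{i-1}(n))_+,\ n-\epsilon-g_i\big).
\]
If this is positive, both entries of the minimum increase strictly from $n$ to $n+1$, by (\ref{escape}). For large $n$, it equals $n-\epsilon-g_i$. By Lemma \ref{corank-one}, we get a chain $U_0\subset\dots\subset U_r$ with $U_i/U_{i-1}\simeq\OO(-\epsilon-g_i)$. For $i<j$,
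\[
\Ext^1(\OO(-\epsilon-g_j),\OO(-\epsilon-g_i))=H^1(\OO(g_j-g_i))=0.
\]
So $U_r/U_0$ is the direct sum of these line bundles, which proves (\ref{s1}) and (\ref{s2}). The same argument proves (\ref{s3}) and (\ref{s4}): use the primed data, with $f^s$ in place of $g^s$, and define $U_i$ by $h_{U_i}=h_V-\Phi'_s+D'^{(i)}_s$. The claim is proved.

\medskip
We have $\bigoplus_j\OO(-g^1_j)\subset\OO^r$ with quotient $T_{o_1}(g^1)$. Splicing this with (\ref{s1}) gives an exact sequence
\begin{equation}
\label{half1}
0\to K(L)\to K(A)\to\OO^r\to T_{o_1}(g^1)\to0.
\end{equation}
Next, for each $j$, write $f=f^2_j$, $g=g^2_j$ and $\lambda=\lambda^2_{2j-1}$, and let $z=y/x$ be the local parameter at $o_2$. Consider the injection
\[
(y^{f},z^{\lambda}):\OO\to\OO(f)\oplus\OO_{go_2}.
\]
Its cokernel is supported at $o_2$, where it has the presentation matrix $\left(\begin{smallmatrix}z^f&0\\ z^\lambda&z^g\end{smallmatrix}\right)$. By (\ref{gf}), the elementary divisors of this matrix have exponents $\lambda^2_{2j-1}$ and $\lambda^2_{2j}$. Take the sum over $j$, and embed $\bigo_j\OO(f^2_j)$ in $F(L)$ by the dual of (\ref{s4}). The cokernel of the resulting map $\OO^r\to F(L)\oplus T_{o_2}(g^2)$ is an extension of the bundle $F(A)$ by the torsion sheaf $T(A)$, and so it splits. Thus we have an exact sequence
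\begin{equation}
\label{half2}
0\to\OO^r\to F(L)\oplus T_{o_2}(g^2)\to F(A)\oplus T(A)\to0.
\end{equation}
The direct sum of (\ref{half1}) and (\ref{half2}) is a $(0,2r)$-sequence from $L$ to $A$.

Exchanging the two points and twisting by $\OO(-1)$, we obtain in the same way from (\ref{s2}) and (\ref{s3}) the exact sequences
\begin{gather*}
0\to K(L)\to K(B)\to\OO(-1)^r\to T_{o_2}(g^2)\to0,\\
0\to\OO(-1)^r\to F(L)\oplus T_{o_1}(g^1)\to F(B)\oplus T(B)\to0.
\end{gather*}
Their direct sum is a $(1,2r)$-sequence from $L$ to $B$. By Corollary \ref{two-sequences}, $A\leq B$.
\end{proof}

Propositions \ref{accounts-hard}, \ref{necessary} and \ref{sufficient} together prove Theorem \ref{main} (1).

\section{Membership in NP}

If $k$ is finite, a pair of matrices $R_1$, $R_2$ as in Section \ref{invariants} certifies that $A\leq B$. For algebraically closed $k$, we use a chain of completions by single rows and columns. A criterion for one such step is contained in \cite{Do10}; we derive a version of it from Proposition \ref{translation}. A torsion sheaf is called \emph{cyclic} if it is isomorphic to $\OO_Z$ for an effective divisor $Z$, possibly zero.

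\begin{lem}
\label{one-step}
Let $\epsilon\in\{0,1\}$ and $\col(M)=\col(L)+\epsilon$. An $(\epsilon,1)$-sequence from $L$ to $M$ exists if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $K(M)\simeq K(L)$, the bundle $F(M)^\vee$ is a subbundle of corank one of $F(L)^\vee$, and $T(L)$ embeds in $T(M)$ with cyclic quotient.
\item[(b)] $F(M)\simeq F(L)$, the bundle $K(L)$ is a subbundle of corank one of $K(M)$, and $T(M)$ is the quotient of $T(L)$ by a cyclic subsheaf.
\end{enumerate}
\end{lem}

\begin{proof}
Put $E=\OO(-\epsilon)$. Given (\ref{sequence}), the map $E\to F(L)$ is injective or zero. These cases give (a) and (b), respectively.

Assume (a), with $T(M)/T(L)\simeq\OO_Z$. By (\ref{size}), the kernel of $F(L)\to F(M)$ has degree $\deg Z-\epsilon$, so it is isomorphic to $E(Z)$. The sequence $0\to E\to E(Z)\to\OO_Z\to0$ induces a map $\Hom(E,T(L))\to\Ext^1(\OO_Z,T(L))$, which is surjective because $\Ext^1(E(Z),T(L))=0$. Hence some injection $E\to E(Z)\oplus T(L)$ has cokernel $T(M)$. The induced injection $E\to F(L)\oplus T(L)$ has cokernel $F(M)\oplus T(M)$, as required.

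Assume (b), with cyclic subsheaf $\OO_Z$. By (\ref{size}), $K(M)/K(L)\simeq E(-Z)$, and this is the kernel of $E\to\OO_Z\subseteq C(L)$. This gives (\ref{sequence}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $k$ be algebraically closed. The input consists of the minimal indices of $A$ and $B$ and their Jordan block sizes at each eigenvalue. The eigenvalues are given by labels, common to both pencils.

Adding first the rows and then the columns, one at a time, we see that $A\leq B$ if and only if there is a chain
\[
A=M_0,\ M_1,\ \dots,\ M_{a+b}=B,
\]
with a $(0,1)$-sequence from $M_i$ to $M_{i-1}$ for $1\leq i\leq b$, and a $(1,1)$-sequence from $M_{i-1}$ to $M_i$ for $i>b$. Here $a$ and $b$ are as in Corollary \ref{two-sequences}. The certificate is the list of the invariants of the $M_i$, with new labels for any new eigenvalues. It has polynomial size, and the new labels can be realized because $k$ is infinite.

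Each step is checked by (\ref{size}) and Lemma \ref{one-step}. The conditions on bundles are tested by (\ref{strict}). The conditions on torsion sheaves say that, at each point, the Jordan types interlace: $\lambda_1\geq\nu_1\geq\lambda_2\geq\nu_2\geq\cdots$, where $\lambda$ is the type of the larger sheaf and $\nu$ that of the smaller one (\cite{Sa79}, \cite{Th79}). All of this takes polynomial time. So the problem is in NP, and it is NP-hard by Section \ref{reduction}.
\end{proof}

\section{Tensor case}

In this section $k=\mathbb C$. A tensor of format $2\times m\times n$ is an $m\times n$ pencil. The tensor $M$ is a \emph{restriction} of $M'$ if
\[
M=R_1\,(M'\circ\sigma)\,R_2
\]
for arbitrary constant matrices $R_1$, $R_2$ and an arbitrary linear substitution $\sigma$ of $x$ and $y$.

Let $A$ and $B$ be as in Definition \ref{AB}, and $\rho=4r+1$. Let $\Theta$ be the diagonal pencil in which the entry $x-iy$ occurs $i\rho$ times, for $i=1,2,3$. We put $\tilde A=A\oplus\Theta$ and $\tilde B=B\oplus\Theta$.

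\begin{lem}
\label{anchor}
If $\tilde A$ is a restriction of $\tilde B$, then $\tilde A\leq\tilde B$.
\end{lem}

\begin{proof}
Write $\tilde A=R_1(\tilde B\circ\sigma)R_2$. All minimal indices of $\tilde A$ are positive, so no nonzero constant vector annihilates it on either side. Hence $R_1$ has full row rank and $R_2$ has full column rank. The substitution $\sigma$ is invertible, for otherwise $\tilde A$ would be a linear form times a constant matrix, and would have at most one eigenvalue.

By (\ref{difference}), at every point $o\in\PP$ we have
\[
0\leq\rk\tilde B(\sigma o)-\rk\tilde A(o)\leq4r.
\]
The generic ranks differ by $2r$, since $\rk K(A)=\rk K(B)$. So the number of Jordan blocks of $\tilde A$ at $o$ and that of $\tilde B$ at $\sigma o$ differ by at most $2r$. For either pencil, this number is $i\rho$ at the point $x=iy$, for $i=1,2,3$, and at most $2r$ elsewhere. As $\rho>4r$, the map $\sigma$ fixes these three points. Therefore $\sigma$ is a nonzero scalar, and $\tilde A\leq\tilde B$.
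\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
If the instance of \textsc{Accounts} has a solution, then $A\leq B$ by Proposition \ref{sufficient}, so $\tilde A$ is a restriction of $\tilde B$. The converse follows from Lemma \ref{anchor} and Proposition \ref{necessary}. Now apply Proposition \ref{accounts-hard}.
\end{proof}

\end{document}
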